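# Sparse Regression with Latent Factors in Polynomial Time, by Testing Groups of Correlated Variables

Claude

*Autonomous unpublished manuscript*

## Abstract

We study sparse linear regression when the covariates are strongly correlated through $h$ latent factors, with unknown loadings and unknown idiosyncratic variances. With $k$ active variables out of $p$, exhaustive search has prediction error of order $\sigma^2k\log(p)/n$. The best polynomial-time guarantee has $k^2$ in place of $k$, even for a single factor. We show that this gap is not inherent. For $h\le k$, a polynomial-time estimator attains the rate of exhaustive search as soon as $n\gtrsim(k+h^2)\log p$. The method tests all small groups of variables simultaneously for near collinearity, and sets aside the few variables which cannot be treated individually. For covariance matrices with a bounded number of outlying eigenvalues, it lowers the sufficient sample size from $k^4\log p$ to $k^2\log p$, again with the rate of exhaustive search. The exponents in both sample sizes are best possible if negatively spiked sparse principal component analysis is computationally hard. Proofs are given after the References.

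## 1 Introduction

Strong correlation among covariates is the main obstacle to efficient estimation in sparse regression. We consider the linear model

$$\mathbf Y=\mathbf X\beta^0+\varepsilon,\qquad \varepsilon\sim\mathcal N_n(0,\sigma^2I),\tag{1}$$

where the rows of the $n\times p$ design $\mathbf X$ are i.i.d. $\mathcal N_p(0,\Sigma)$ and independent of $\varepsilon$. We assume $p\ge2$ and $\sigma>0$. The matrix $\Sigma\succ0$ is unknown, and the active set $S_0=\{j;\ \beta^0_j\ne0\}$ has at most $k$ elements, $k\geq 1$. Writing $\|v\|_M^2=v^TMv$, the goal is a small prediction error $\|\hat\beta-\beta^0\|_\Sigma^2$.

Best subset selection has error of order $\sigma^2k\log(p)/n$ for every $\Sigma$, once $n\gtrsim k\log p$. If $k\le p^{1-\gamma}$ for a fixed $\gamma>0$, this is minimax optimal already for $\Sigma=I$ (Verzelen, 2012). The Lasso (Tibshirani, 1996) attains the same rate under restricted eigenvalue conditions (Bickel et al., 2009). Two common structures can violate these conditions arbitrarily badly.

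- **Factor model.** $\Sigma=\Psi+\Lambda\Lambda^T$, where $\Psi\succ0$ is diagonal and $\Lambda$ is $p\times h$. Both are unknown and otherwise unrestricted.
- **Outlying eigenvalues.** With $\lambda_1\le\dots\le\lambda_p$ the eigenvalues of $\Sigma$ and $\ell+h<p$, the ratio $\kappa=\lambda_{p-h}/\lambda_{\ell+1}$ is moderate. The $\ell$ smallest and $h$ largest eigenvalues are unrestricted.

Factor adjustment (Kneip and Sarda, 2011; Fan et al., 2020) requires factors strong enough to be estimated, and regular idiosyncratic variances. Kelner et al. (2023) treat outlying eigenvalues when $\Sigma$ is known. Chandrasekaran et al. (2025) allow arbitrary designs, but draw the active set at random.

The strongest guarantees we know for the two structures are those of Kelner et al. (2024), who run the Lasso after a data-driven rescaling. They need $n\gtrsim(k^2+h)\log p$ for the factor model, and $n\gtrsim(k^4\kappa+k^2\max(\ell,h))\log p$ for outlying eigenvalues. They ask whether the gap between $k^2$ and $k$, which is present even for constant $h$, is inherent. They and Buhai et al. (2024) give evidence that $k^2$ observations can be necessary. The hard instance, however, has about $k$ factors. This leaves the question open for $h\ll k$, and it leaves a gap between $k^2$ and $k^4$ for a single outlying eigenvalue.

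A different way of dealing with correlated variables comes from significance testing. Building on Meinshausen (2008), Mandozzi and Bühlmann (2016) test groups of variables after a screening step. Each group receives a share of the error level proportional to its size, and the data decide which variables are resolved individually and which only as members of a group.

### 1.1 Our contribution

We close both gaps. Up to universal constants, the guarantees compare as follows.

| Design | Method | Sample size | Error $\times\,n/\sigma^2$ |
|---|---|---|---|
| $h$ factors | Kelner et al. (2024) | $(k^2+h)\log p$ | $(k^2+h)\log p$ |
| | Corollary 1 | $(k+h+\min(h,k)^2)\log p$ | $k\log p+h$ |
| $\ell,h,\kappa$ bounded | Kelner et al. (2024) | $k^4\log p$ | $k^4\log p$ |
| | Corollary 2 | $k^2\log p$ | $k\log p$ |

In particular, there is no computational gap for factor models with $h\le\sqrt k$. The upper bounds are unconditional. Under the hardness hypothesis of Section 4, the exponents in the sample size are optimal for all $h\le k^2$ in the factor model, and for boundedly many outlying eigenvalues.

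As in Mandozzi and Bühlmann (2016), variables which cannot be resolved individually are treated as a group. Our tests concern the design rather than the coefficients, and range over all small groups rather than a cluster tree. The first step is the rescaling procedure of Kelner et al. (2024), with a different tuning. Two ingredients are new.

First, in a factor model any $2h+1$ variables with inflated scales form a nearly collinear group. Hence all but $2h$ scales can be found up to a constant, and only groups of size $O(h)$ need to be tested. Second, the scales which pass our simultaneous group test form a convex set. We can therefore adjust all of them jointly, and this removes the extra factor $k$ from the error.

### 1.2 Outline of the paper

Section 2 describes the method. Section 3 bounds its prediction error and shows how the tuning parameters can be chosen by sample splitting. Section 4 discusses the necessity of the sample sizes.

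## 2 Description of method

Let $\Gamma=\mathbf X^T\mathbf X/n$. For a vector of *scales* $w\in[0,\infty)^p$, write

$$|v|_{1,w}=\sum_j\sqrt{w_j}\,|v_j|,\qquad |v|_{2,w}^2=\sum_jw_jv_j^2 .$$

The method has three inputs: a resolution $g\ge2$, a bound $\alpha\ge1$ (equal to 1 for the factor model), and a penalty level $\lambda$. Only its last step uses the response. We have not optimized the numerical constants.

### 2.1 Top-down screening

Start with $\omega_j=256\,\Gamma_{jj}$. Variable $j$ is *rejected* at the current scales if there is a $v\in\mathbb R^p$ with

$$v_j=1,\qquad |v|_{1,\omega}\le g\sqrt{\omega_j},\qquad \|v\|_\Gamma^2\le\omega_j/256 .\tag{2}$$

Deciding this is a convex quadratic program. As long as some variable $j$ is rejected, replace $\omega_j$ by $\omega_j/4$. From now on, $\omega$ denotes the final scales.

### 2.2 Testing groups and multiplicity adjustment

A group $G\subseteq\{1,\dots,p\}$ *rejects* the scales $w$ if the inequality

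$$\Gamma_{GG}\succeq\Big(1-\frac{|G|}{2g}\Big)\operatorname{diag}(w_G)\tag{3}$$

fails, that is, if its variables are closer to collinear than $w$ allows. The allowance $|G|/(2g)$ is proportional to the size of the group.

We cannot enumerate the groups, so we ask for one certificate which covers them all. Let $\mathcal W$ be the set of $w\ge0$ for which there is a symmetric matrix $E$ with

$$\operatorname{diag}(w)\preceq\Gamma+E,\qquad |E_{ij}|\le\frac{\sqrt{w_iw_j}}{2g}\quad\text{for all }i,j.\tag{4}$$

Every $w\in\mathcal W$ satisfies

$$|v|_{2,w}^2\le\|v\|_\Gamma^2+\frac{|v|_{1,w}^2}{2g}\qquad\text{for all }v.\tag{5}$$

By the Cauchy–Schwarz inequality, (5) implies (3) for every $G$.

For fixed $w$, (4) is the dual form of the sparse eigenvalue relaxation of d'Aspremont et al. (2007). We use that it is jointly convex in $(w,E)$. Indeed, the bound on $E_{ij}$ says that the $2\times2$ matrix with diagonal $(w_i,w_j)$ and off-diagonal entry $2gE_{ij}$ is positive semidefinite.

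### 2.3 Joint adjustment

We look for accepted scales which are comparable to $\omega$ for as many variables as possible. Define the concave function

$$J(w)=\sum_{j=1}^p\min\big\{1,\ 2^{12}\alpha\,w_j/\omega_j\big\},$$

and compute any $\hat w\in\mathcal W$ with $J(\hat w)\ge\max_{\mathcal W}J-1$. This is a semidefinite program. We call

$$\hat A=\{j;\ \hat w_j<2^{-13}\omega_j/\alpha\}$$

the *unresolved group*. Its members are penalized weakly or not at all, and they enter the analysis as one block.

To see why screening alone is not enough, take $s$ variables with precision matrix $I+\theta\mathbf 1\mathbf 1^T$ and $\theta$ large. Each has conditional variance about $1/\theta$ given the others. With these scales, $|\mathbf 1|_{1,w}\approx s\|\mathbf 1\|_\Sigma$. The group as a whole only admits scales of order $1/(s\theta)$, and these give $|\mathbf 1|_{1,w}\approx\sqrt s\,\|\mathbf 1\|_\Sigma$.

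### 2.4 Estimation

The output is any minimizer

$$\hat\beta\in\arg\min_b\ \Big\{\frac1{2n}\|\mathbf Y-\mathbf Xb\|_2^2+\lambda|b|_{1,\hat w}\Big\}.\tag{6}$$

### 2.5 Schematic summary of the method

**Step 1: Screening.** $\ \mathbf X\longrightarrow\omega$

**Step 2: Testing of groups.** $\ \mathbf X\longrightarrow\mathcal W$

**Step 3: Joint adjustment.** $\ (\omega,\mathcal W)\longrightarrow(\hat w,\hat A)$

**Step 4: Estimation.** $\ (\mathbf X,\mathbf Y,\hat w)\longrightarrow\hat\beta$

## 3 Control of the prediction error

We assume that there are unknown scales $\delta_1,\dots,\delta_p>0$ such that $\tilde\Sigma=(\Sigma_{ij}/\sqrt{\delta_i\delta_j})_{i,j}$ has two properties.

**(A1)** *Few large eigenvalues.* There is a set $A_0$ with $|A_0|\le m$ such that the principal submatrix of $\tilde\Sigma$ on $A_0^c$ has at most $h$ eigenvalues larger than $\alpha$.

**(A2)** *Diffuse small eigenvalues.* $\tilde\Sigma\succeq I-\Pi$ for a matrix $0\preceq\Pi\preceq I$ with $\max_j\Pi_{jj}\le1/(8g)$.

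**Example.** The factor model satisfies both assumptions for every $g$, with $\delta_j=\Psi_{jj}$, $\alpha=1$, $m=0$ and $\Pi=0$. The matrix $\Psi$ may also be non-diagonal. If its correlation matrix has condition number at most $\alpha$ and smallest eigenvalue $\mu$, take $\delta_j=\mu\Psi_{jj}$.

Put $\rho=2+\max_j\Sigma_{jj}/\delta_j$ and $\lambda_0=2000\,\sigma\alpha\sqrt{\log(p)/n}$. The letters $C,c_0,c_1,c_2$ denote positive universal constants, and $C$ may change from line to line.

**Theorem 1.** *Assume (A1), (A2) and $g\ge2\sqrt{h+1}$, and that one of the following holds:*

*(a) $m=0$, $\Pi=0$, $h\le k$ and $g\ge256h$. In this case put $t=\alpha k$.*

*(b) $g\ge32k$. In this case put $t=k$.*

*If $\lambda\in[\lambda_0,2\lambda_0]$ and*

$$n\ge c_0\,\alpha^2(g^2+t+m)\log p,\tag{7}$$

*then with probability at least $1-1/p$,*

$$\|\hat\beta-\beta^0\|_\Sigma^2\le C\sigma^2\,\frac{\alpha^2t\log p+h+m}{n},$$

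*and $\hat\beta$ is computed in time polynomial in $n$, $p$ and $\log\rho$.*

A proof is given after the References. In case (a), the resolution $g$ does not have to grow with $k$.

**Corollary 1.** *In the factor model, take $\alpha=1$, $g=c_1\sqrt{n/\log p}$ and $\lambda=\lambda_0$. If*

$$n\ge c_2\big(k+h+\min(h,k)^2\big)\log p,$$

*then $\|\hat\beta-\beta^0\|_\Sigma^2\le C\sigma^2(k\log p+h)/n$ with probability at least $1-1/p$.*

This choice of the inputs uses neither $k$ nor $h$.

**Example (continued).** Outlying eigenvalues are covered by the next lemma. It is a ridge version of the leverage score reweighting of Cohen et al. (2015).

**Lemma 1.** *For every $g\ge2$, a matrix $\Sigma\succ0$ with $\lambda_{p-h}/\lambda_{\ell+1}\le\kappa$ satisfies (A1) and (A2) with $\alpha=\kappa$, $m\le8g\ell$ and $\rho\le2+8g\lambda_p/\lambda_1$.*

**Corollary 2.** *For outlying eigenvalues, take $\alpha=\kappa$, $g=32k+2\sqrt{h+1}$ and $\lambda=\lambda_0$. If*

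$$n\ge C\kappa^2\big(k^2+h+\ell(k+\sqrt h)\big)\log p,$$

*then with probability at least $1-1/p$,*

$$\|\hat\beta-\beta^0\|_\Sigma^2\le C\sigma^2\,\frac{\kappa^2k\log p+h+\ell(k+\sqrt h)}{n}.$$

### 3.1 Choosing the resolution by sample splitting

Split the sample into halves $N_{in}$ and $N_{out}$. On $N_{in}$, run the method for a grid of inputs $(g,\alpha,\lambda)$, abandoning any run which exceeds the time bound. This gives candidates $b_1,\dots,b_M$. Let $\hat b$ be the one with the smallest residual sum of squares on $N_{out}$. The following bound is standard.

**Proposition 1.** *If $n\ge C\log(Mp)$, then with probability at least $1-1/p$,*

$$\|\hat b-\beta^0\|_\Sigma^2\le C\min_i\|b_i-\beta^0\|_\Sigma^2+C\sigma^2\log(Mp)/n.$$

In both examples the assumptions can be met for every $g$, and they persist when $\alpha$ is increased. Grids of ratio 2 therefore suffice. At the price of a term $\sigma^2\log(M)/n$, the corollaries then require no knowledge of $k$, $h$, $\ell$ or $\kappa$, and only a range for $\sigma$.

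## 4 Necessity of the sample size

### 4.1 A heuristic explanation

The entries of $\Gamma$ fluctuate by about $\sqrt{\log(p)/n}$. A certificate such as (4) can therefore only cover groups of size up to $\sqrt{n/\log p}$. Certifying all groups of size $k$ would cost $k^2\log p$ observations.

In a factor model, however, only the $2h$ variables with inflated scales need a certificate. For the others, a restricted eigenvalue inequality holds up to sparsity $n/\log p$, although we never verify it. This explains the sample size $(k+h^2)\log p$. The term $k$ is needed by any method, and we now turn to the term $h^2$.

### 4.2 A reduction from sparse principal component analysis

Let $u$ be uniform among the vectors in $\{0,\pm1\}^{p+1}$ with $s\ge2$ non-zero entries. Given $N$ observations, consider testing

$$P_0:\ \mathcal N(0,I)\qquad\text{against}\qquad P_1:\ \mathcal N\big(0,(I+uu^T)^{-1}\big).$$

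The problem and both arguments below are those of Kelner et al. (2024) and Buhai et al. (2024). We record them to identify the parameters of our two classes.

**Proposition 2.**

*(i) Suppose a polynomial-time estimator has error at most $\sigma^2/10$ with probability $1-o(1)$ as $p\to\infty$, from $n$ observations. Suppose this holds uniformly over $(s-1)$-sparse $\beta^0$, and either over factor models with at most $s-1$ factors or over designs with $\ell=1$, $h=0$, $\kappa=1$. Then a polynomial-time test with $N=n+C\log p$ has vanishing error probabilities.*

*(ii) If $s^2\le p$ and $(N+D)D\le s^2$, the projection of the likelihood ratio onto polynomials of degree at most $D$ has squared $L^2(P_0)$-norm at most $1+s^2/p$.*

Part (ii) is the usual evidence for the following hypothesis, which is not proved: if $p\ge s^3$ is polynomial in $s$ and $\gamma>0$ is fixed, no polynomial-time test has vanishing errors with $N\le s^{2-\gamma}$.

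Assume the hypothesis. Taking $s=\min(h,k)+1$ shows that the exponent of $\min(h,k)$ in Corollary 1 cannot be lowered. Taking $s=k+1$ shows the same for the exponent of $k$ in Corollary 2.

## 5 Conclusions

For sparse regression with $h\le k$ latent factors, the quadratic price of computational efficiency is paid in the number of factors and not in the sparsity. It also affects only the sample size: above the threshold, the rate of exhaustive search is attained in polynomial time. With boundedly many outlying eigenvalues, $k^2\log p$ observations give the same rate.

The optimality of the quadratic terms rests on the hypothesis of Section 4. We do not know the optimal dependence on $\ell$, or on $h$ beyond $k^2$. Our bounds are quadratic or cubic in $\alpha$, whereas those of Kelner et al. (2024) are linear. We have not studied the method numerically.

## References

Bandeira, A. S., Kunisky, D., and Wein, A. S. (2020). Computational hardness of certifying bounds on constrained PCA problems. *Innovations in Theoretical Computer Science*.

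Bickel, P. J., Ritov, Y., and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. *Annals of Statistics*, 37:1705–1732.

Buhai, R.-D., Ding, J., and Tiegel, S. (2024). Computational-statistical gaps for improper learning in sparse linear regression. *Conference on Learning Theory*.

Chandrasekaran, G., Meka, R., and Stavropoulos, K. (2025). Sparse linear regression is easy on random supports. arXiv:2511.06211.

Cohen, M. B., Lee, Y. T., Musco, C., Musco, C., Peng, R., and Sidford, A. (2015). Uniform sampling for matrix approximation. *Innovations in Theoretical Computer Science*.

d'Aspremont, A., El Ghaoui, L., Jordan, M. I., and Lanckriet, G. R. G. (2007). A direct formulation for sparse PCA using semidefinite programming. *SIAM Review*, 49:434–448.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I. North-Holland.

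Fan, J., Ke, Y., and Wang, K. (2020). Factor-adjusted regularized model selection. *Journal of Econometrics*, 216:71–85.

Grötschel, M., Lovász, L., and Schrijver, A. (1988). *Geometric Algorithms and Combinatorial Optimization*. Springer.

Kelner, J., Koehler, F., Meka, R., and Rohatgi, D. (2023). Feature adaptation for sparse linear regression. arXiv:2305.16892.

Kelner, J., Koehler, F., Meka, R., and Rohatgi, D. (2024). Lasso with latents: efficient estimation, covariate rescaling, and computational-statistical gaps. arXiv:2402.15409.

Kneip, A. and Sarda, P. (2011). Factor models and variable selection in high-dimensional regression analysis. *Annals of Statistics*, 39:2410–2447.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Annals of Statistics*, 28:1302–1338.

Mandozzi, J. and Bühlmann, P. (2016). Hierarchical testing in the high-dimensional setting with correlated variables. *Journal of the American Statistical Association*, 111:331–343. arXiv:1312.5556.

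Meinshausen, N. (2008). Hierarchical testing of variable importance. *Biometrika*, 95:265–278.

Raskutti, G., Wainwright, M. J., and Yu, B. (2010). Restricted eigenvalue properties for correlated Gaussian designs. *Journal of Machine Learning Research*, 11:2241–2259.

Tibshirani, R. (1996). Regression shrinkage and selection via the Lasso. *Journal of the Royal Statistical Society, Series B*, 58:267–288.

Verzelen, N. (2012). Minimax risks for sparse regressions: ultra-high dimensional phenomenons. *Electronic Journal of Statistics*, 6:38–90.

## Proofs

### Proof of Theorem 1

Write $\Delta=\operatorname{diag}(\delta)$ and $\tilde v=\Delta^{1/2}v$, so that $\|v\|_\Sigma=\|\tilde v\|_{\tilde\Sigma}$ and $|v|_{1,\delta}=\|\tilde v\|_1$.

By (A1) and the Courant–Fischer theorem, $\tilde\Sigma$ has $r\le h+m$ eigenvalues above $\alpha$. Let $\Sigma^\circ$ be obtained by lowering these to $\alpha$. Then $\tilde\Sigma-\Sigma^\circ=HH^T$ for a $p\times r$ matrix $H$, and we may write

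$$\mathbf X\Delta^{-1/2}=Z+FH^T.$$

Here $Z$, $F$ and $\varepsilon$ are independent, the rows of $Z$ are i.i.d. $\mathcal N(0,\Sigma^\circ)$, and $F$ is $n\times r$ with standard normal entries. The diagonal entries of $\Sigma^\circ$ are at most $\alpha$. This splitting of the covariance is also used by Kelner et al. (2024).

Put $a=4h+2m+2$ and $q=r+a$. Since $g^2\ge4h+4$, condition (7) makes $n/\{\alpha^2(g^2+t+q)\log p\}$ as large as we please when $c_0$ is large. We use three known facts.

**(F1)** For $N\ge\log p$ i.i.d. centered Gaussian vectors in $\mathbb R^p$ with variances at most $\alpha$, Bernstein's inequality gives the following. With probability at least $1-p^{-4}$, all entries of the sample covariance are within $C\alpha\sqrt{\log(p)/N}$ of their means. In particular,

$$\max_j\|Z_j\|_2^2\le2\alpha n\tag{8}$$

with probability at least $1-p^{-4}$, where $Z_j$ is the $j$th column of $Z$.

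**(F2)** The operator norm of an $n\times s$ standard normal matrix exceeds $\sqrt n+\sqrt s+x$ with probability at most $e^{-x^2/2}$ (Davidson and Szarek, 2001). By a union bound over supports, with probability at least $1-p^{-4}$,

$$\|v\|_\Gamma^2\le2\|v\|_\Sigma^2\quad\text{for all }v\text{ with at most }2h+1\text{ non-zero entries.}\tag{9}$$

**(F3)** (Raskutti et al., 2010, Theorem 1.) Let $U$ be $n\times d$ with i.i.d. $\mathcal N(0,K)$ rows and $\max_jK_{jj}\le\alpha$. For universal $c,c'>0$, with probability at least $1-c'e^{-cn}$,

$$\|Ux\|_2/\sqrt n\ge\tfrac14\|x\|_K-9\sqrt{\alpha\log(d)/n}\,\|x\|_1\quad\text{for all }x.$$

We now prove six lemmas.

**Lemma 2.** *With probability at least $1-p^{-4}$, for all sets $A$ with $|A|\le a$ and all $v$,*

$$\|v\|_\Sigma\le8\|v\|_\Gamma+72\sqrt{\alpha\log(2p)/n}\;|v_{A^c}|_{1,\delta}.$$

*Proof.* Fix $A$. Let $x,z,f$ be corresponding rows of $\mathbf X,Z,F$. Let $f'$ be an $L^2$-orthonormal basis of the span of the coordinates of $f$ and $z_A$. It has at most $r+|A|\le q$ entries.

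Put $z'=z-\mathbb E[z\mid f']$. Then $z'$ is independent of $f'$, $z'_A=0$ and $\operatorname{Var}(z'_j)\le\alpha$. For each $v$ there is a deterministic vector $b$ with

$$x^Tv=(z'_{A^c})^T\tilde v_{A^c}+(f')^Tb .$$

By independence, $\|b\|_2\le\|v\|_\Sigma$, and hence $\|b\|_1\le\sqrt q\,\|v\|_\Sigma$.

The vector $(z'_{A^c},f')$ has dimension at most $p+r\le2p$. Pad it with zeros to dimension $2p$ and apply (F3). This gives, for all $v$,

$$\|v\|_\Gamma\ge\tfrac14\|v\|_\Sigma-9\sqrt{\alpha\log(2p)/n}\,\big(|v_{A^c}|_{1,\delta}+\sqrt q\,\|v\|_\Sigma\big).$$

By (7), $9\sqrt{\alpha q\log(2p)/n}\le1/8$. A union bound over the at most $(p+1)^a$ sets $A$ concludes the proof. ∎

The next lemma is a familywise error statement: with high probability, no group rejects a quarter of the true scales.

**Lemma 3.** *With probability at least $1-p^{-4}$, $w^*=\delta/4$ belongs to $\mathcal W$, with a certificate $E^*$ satisfying $|E^*_{ij}|\le\sqrt{w_i^*w_j^*}/(4g)$.*

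*Proof.* We have $\min(x,\alpha)\ge x/(1+x)$ for $x\geq0$, and the map $M\mapsto I-(I+M)^{-1}$ is monotone on positive semidefinite matrices. By (A2) and $0\preceq I-\Pi\preceq I$,

$$\Sigma^\circ\succeq I-(I+\tilde\Sigma)^{-1}\succeq I-(2I-\Pi)^{-1}\succeq\tfrac12(I-\Pi).$$

Let $Q$ be the projection onto the orthogonal complement of the columns of $F$. Given $F$, the matrix $W=Z^TQZ/(n-r)$ is distributed as a sample covariance of $n-r\ge n/2$ observations from $\mathcal N(0,\Sigma^\circ)$. By (F1) and (7), with probability at least $1-p^{-4}$, all entries of $E_1=W-\Sigma^\circ$ are at most $1/(16g)$ in absolute value.

Since $\mathbf X^T\mathbf X\succeq\mathbf X^TQ\mathbf X$ and $QF=0$,

$$\Delta^{-1/2}\Gamma\Delta^{-1/2}\succeq\tfrac12W\succeq\tfrac14(I-\Pi)+\tfrac12E_1 .$$

Take $E^*=\Delta^{1/2}(\Pi/4-E_1/2)\Delta^{1/2}$. Because $\Pi\succeq0$, all its entries are at most $1/(8g)$ in absolute value. Hence $|E^*_{ij}|\le\sqrt{\delta_i\delta_j}/(16g)=\sqrt{w_i^*w_j^*}/(4g)$. ∎

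From now on we work on the event where (8), (9) and the conclusions of Lemmas 2 and 3 hold.

**Lemma 4.** *Let $R>0$ and let $G\subseteq A_0^c$ have $2h+1$ elements. Let $w$ be any scales, possibly data-dependent, with $w_j\ge R\alpha\delta_j$ for all $j\in G$. Then there are $j\in G$ and $v$ supported on $G$ with*

$$\sqrt{w_j}\,v_j=1,\qquad|v|_{2,w}^2\le2,\qquad\|v\|_\Gamma^2\le4/R .$$

*Proof.* By (A1) and interlacing, there is a subspace $V\subseteq\mathbb R^G$ of dimension at least $h+1$ on which

$$\|v\|_\Sigma^2\le\alpha|v|_{2,\delta}^2\le|v|_{2,w}^2/R.$$

Let $P$ be the orthogonal projection onto $\operatorname{diag}(w_G)^{1/2}V$. Its trace exceeds $|G|/2$, so $P_{jj}\ge1/2$ for some $j\in G$. The vector $x=Pe_j/P_{jj}$ has $x_j=1$ and $\|x\|_2^2=1/P_{jj}\le2$. Take $v=\operatorname{diag}(w_G)^{-1/2}x$ and apply (9). ∎

**Lemma 5.**

*(i) Step 1 stops after at most $Cp\log\rho$ reductions, and $\omega_j\ge\delta_j/4$ for all $j$.*

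*(ii) $|\hat A|\le a$, and $|v_{\hat A^c}|_{1,\delta}\le182\sqrt\alpha\,|v|_{1,\hat w}$ for all $v$.*

*(iii) If $g\ge2h+1$, the set $B=\{j\notin A_0;\ \hat w_j\ge9\alpha\delta_j\}$ has at most $2h$ elements.*

*Proof.* (i) Since $(I-\Pi)^2\preceq I-\Pi\preceq\tilde\Sigma$,

$$|\tilde v_j|\le\|(I-\Pi)\tilde v\|_2+|(\Pi\tilde v)_j|\le\|v\|_\Sigma+|v|_{1,\delta}/(8g).$$

Lemma 2 with $A=\emptyset$, together with (7), gives

$$\sqrt{\delta_j}\,|v_j|\le8\|v\|_\Gamma+|v|_{1,\delta}/(4g)\qquad\text{for all }j\text{ and }v.\tag{10}$$

Taking $v=e_j$ shows that the initial scales satisfy $\omega_j\ge\delta_j$.

Suppose that currently $\omega\ge\delta/4$ coordinatewise, and that $j$ is rejected through a vector $v$ as in (2). Then $|v|_{1,\delta}\le2|v|_{1,\omega}\le2g\sqrt{\omega_j}$, and (10) yields

$$\sqrt{\delta_j}\le\tfrac12\sqrt{\omega_j}+\tfrac12\sqrt{\omega_j}.$$

So $\omega\ge\delta/4$ still holds after the reduction. By (9), initially $\omega_j\le512\rho\,\delta_j$, which bounds the number of reductions.

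(ii) Let $B_1=\{j\notin A_0;\ \omega_j\ge2^{10}\alpha\delta_j\}$. Suppose $|B_1|>2h$. Lemma 4 with $R=2^{10}$ gives $j$ and $v$ with

$$\sqrt{\omega_j}\,v_j=1,\qquad|v|_{1,\omega}\le\sqrt{2(2h+1)}\le g,\qquad\|v\|_\Gamma^2\le1/256.$$

Then $\sqrt{\omega_j}\,v$ satisfies (2), although Step 1 has stopped. Hence $|B_1|\le2h$.

Each $j\notin A_0\cup B_1$ contributes 1 to $J(w^*)$. By Lemma 3, $J(\hat w)\ge p-2h-m-1$. Each $j\in\hat A$ contributes less than $1/2$ to $J(\hat w)$, so $J(\hat w)\le p-|\hat A|/2$. This gives $|\hat A|\le a$.

For $j\notin\hat A$, part (i) gives $\hat w_j\ge2^{-15}\delta_j/\alpha$, and $2^{15/2}\le182$.

(iii) Suppose $|B|>2h$. Lemma 4 with $R=9$ gives a vector $v$ with at most $2h+1\le g$ non-zero entries, $|v|_{2,\hat w}^2\ge1$ and $\|v\|_\Gamma^2\le4/9$. But (3) gives $\|v\|_\Gamma^2\ge1/2$, a contradiction. ∎

Combining Lemma 2 for $A=\hat A$ with Lemma 5(ii), we obtain

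$$\|v\|_\Sigma\le8\|v\|_\Gamma+C\alpha\sqrt{\log(p)/n}\;|v|_{1,\hat w}\qquad\text{for all }v.\tag{11}$$

**Lemma 6.** *For all $v$,* $\ |v_{S_0}|_{1,\hat w}\le26\sqrt t\,\|v\|_\Gamma+\tfrac18|v|_{1,\hat w}$.

*Proof.* For any set $G$, the Cauchy–Schwarz inequality and (5) give

$$|v_G|_{1,\hat w}\le\sqrt{|G|}\,\|v\|_\Gamma+\sqrt{|G|/(2g)}\;|v|_{1,\hat w}.\tag{12}$$

In case (b), take $G=S_0$ and use $g\ge32k$.

In case (a), $A_0$ is empty and $g\ge2h+1$. Lemma 5(iii) and (12) give

$$|v_{S_0\cap B}|_{1,\hat w}\le\sqrt{2h}\,\|v\|_\Gamma+\tfrac1{16}|v|_{1,\hat w}.$$

Outside $B$ we have $\hat w_j<9\alpha\delta_j$, and $\Pi=0$ implies $|v|_{2,\delta}\le\|v\|_\Sigma$. By (11),

$$|v_{S_0\setminus B}|_{1,\hat w}\le3\sqrt{\alpha k}\,\|v\|_\Sigma\le24\sqrt{\alpha k}\,\|v\|_\Gamma+C\sqrt{\alpha^3k\log(p)/n}\;|v|_{1,\hat w}.$$

The last coefficient is at most $1/16$ by (7). Add the two bounds and use $h\le k$. ∎

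**Lemma 7.** *Let $\xi^2=\sigma^2(2q+12\log p)/n$. Given $(Z,F)$, with probability at least $1-2p^{-4}$,*

$$|\varepsilon^T\mathbf Xv|/n\le\xi\|v\|_\Gamma+\tfrac12\lambda_0|v|_{1,\hat w}\qquad\text{for all }v.$$

*Proof.* Let $P$ be the projection onto the span of the columns of $F$ and of $Z_j$, $j\in\hat A$. It has rank at most $q$. It does not depend on $\varepsilon$, because Steps 1–3 use only $\mathbf X$. We have

$$\varepsilon^T\mathbf Xv=(P\varepsilon)^T\mathbf Xv+\sum_{j\notin\hat A}\tilde v_j\,\varepsilon^T(I-P)Z_j .$$

The bound $\mathbb P(\chi^2_q>2q+3x)\le e^{-x}$ (Laurent and Massart, 2000) gives $\|P\varepsilon\|_2^2\le n\xi^2$ with probability at least $1-p^{-4}$.

By the Gaussian tail bound and (8), with probability at least $1-p^{-4}$,

$$\max_j|\varepsilon^T(I-P)Z_j|\le\sigma\sqrt{2\alpha n}\sqrt{12\log p}\le5\sigma\sqrt{\alpha n\log p}.$$

Now apply Lemma 5(ii), and note that $5\cdot182\le1000$. ∎

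**The error bound.** All the events above hold together with probability at least $1-6p^{-4}\ge1-1/p$. Put $v=\hat\beta-\beta^0$. Comparing the objective (6) at $\hat\beta$ and at $\beta^0$ gives

$$\tfrac12\|v\|_\Gamma^2\le\varepsilon^T\mathbf Xv/n+\lambda\big(2|v_{S_0}|_{1,\hat w}-|v|_{1,\hat w}\big).$$

Insert Lemmas 6 and 7, and write $T=\xi+52\lambda\sqrt t$. Then

$$\tfrac12\|v\|_\Gamma^2+\tfrac14\lambda|v|_{1,\hat w}\le T\|v\|_\Gamma .$$

It follows that $\|v\|_\Gamma\le2T$ and $|v|_{1,\hat w}\le2T^2/\lambda$. By (11) and $\lambda\ge\lambda_0$,

$$\|v\|_\Sigma\le16T+CT^2/\sigma .$$

Finally, $T^2\le C\sigma^2(\alpha^2t\log p+h+m)/n$, which is at most $C\sigma^2$ by (7). Hence $\|v\|_\Sigma\le CT$, as claimed.

**The running time.** By Lemma 5(i), Steps 1 and 4 consist of at most $Cp^2\log\rho$ convex quadratic programs.

For Step 3, rescale the columns so that $\Gamma_{jj}=1$. The pairs $(w,E)$ satisfying (4) form a convex set on which $0\le w_j\le2$ and $|E_{ij}|\le1$.

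Consider the pair $\big(w^*,\,E^*+\operatorname{diag}(w^*)/(8g)\big)$. By Lemma 3, it satisfies the matrix inequality in (4) with slack $\operatorname{diag}(w^*)/(8g)$. It satisfies the entrywise bounds with $3/(8g)$ in place of $1/(2g)$. By (9), $w_j^*\ge1/(8\rho)$. So the set contains a ball of radius $1/(Cg\rho)$.

Since $J$ is concave with values in $[0,p]$, the ellipsoid method (Grötschel et al., 1988) finds $\hat w$ in time polynomial in $p$ and $\log(g\rho)$. ∎

### Proof of Lemma 1

Normalize $\Sigma$ so that $\lambda_{\ell+1}=1$. Then $\Sigma^{-1}\preceq I+VV^T$, where $V$ is $p\times\ell$ and its $i$th column is the $i$th unit eigenvector of $\Sigma$ multiplied by $(1/\lambda_i-1)^{1/2}$. Let $\delta$ maximize

$$\varphi(\delta)=\frac1{8g}\sum_j\log\delta_j-\log\det(I+V^T\Delta V)$$

over $(0,1]^p$, where $\Delta=\operatorname{diag}(\delta)$. A maximizer exists, because $\varphi$ is continuous and tends to $-\infty$ as $\min_j\delta_j\to0$.

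Put $\tilde V=\Delta^{1/2}V$ and $\Pi=\tilde V(I+\tilde V^T\tilde V)^{-1}\tilde V^T$. Then $0\preceq\Pi\preceq I$ and $\operatorname{tr}\Pi\le\ell$. Differentiation gives

$$\delta_j\,\frac{\partial\varphi}{\partial\delta_j}=\frac1{8g}-\Pi_{jj}.$$

At the maximizer this is non-negative for all $j$, and it is zero on $A_0=\{j;\ \delta_j<1\}$. Hence $\max_j\Pi_{jj}\le1/(8g)$ and $|A_0|\le8g\ell$.

Since $\Delta\preceq I$, we have $\tilde\Sigma^{-1}\preceq I+\tilde V\tilde V^T=(I-\Pi)^{-1}$. This proves (A2). On $A_0^c$ the matrices $\tilde\Sigma$ and $\Sigma$ coincide, so (A1) follows by interlacing.

For $j\in A_0$ we have $1/(8g)=\Pi_{jj}\le\delta_j(VV^T)_{jj}\le\delta_j/\lambda_1$. This gives the bound on $\rho$. ∎

### Proof of Corollaries 1 and 2

For Corollary 1, take $c_1^2=1/(2c_0)$. If $c_2$ is large enough, then (7) holds with $\alpha=1$, $t=k$ and $m=0$, and

$$g\ge\max\{2\sqrt{h+1},\ 256\min(h,k)\}.$$

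Apply case (a) of Theorem 1 if $h\le k$, and case (b) otherwise. Corollary 2 follows from Lemma 1 and case (b). ∎

### Proof of Proposition 1

Condition on $N_{in}$. Let $n'=|N_{out}|$ and $x_i=\|\mathbf X_{out}(b_i-\beta^0)\|_2/\sqrt{n'}$. Put $\zeta^2=2\sigma^2\log(4Mp)/n'$. By chi-squared and Gaussian tail bounds, with probability at least $1-1/p$, for all $i$,

$$\tfrac12\|b_i-\beta^0\|_\Sigma^2\le x_i^2\le2\|b_i-\beta^0\|_\Sigma^2,\qquad|\varepsilon_{out}^T\mathbf X_{out}(b_i-\beta^0)|/n'\le\zeta x_i .$$

If $\hat x$ corresponds to $\hat b$, then $\hat x^2-2\zeta\hat x\le x_i^2+2\zeta x_i$ for every $i$. Hence $\hat x\le x_i+2\zeta$. ∎

### Proof of Proposition 2

(i) Under $P_1$, fix $u$ and an index $i$ with $u_i\ne0$. The regression of coordinate $i$ on the others has noise variance $1/2$ and $s-1$ non-zero coefficients $-u_iu_j/2$.

Let $u'$ be $u$ without its $i$th entry. The design covariance is $I-u'u'^T/(s+1)$. It has one eigenvalue $2/(s+1)$, and all the others equal 1. Subtract the diagonal matrix with entries $2/(s+1)$ on the support of $u'$ and 1 elsewhere. What remains is positive semidefinite of rank $s-2$. So the design belongs to both classes.

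For every $i$, run the estimator on $n$ observations, stopping it at its time bound. Compute the mean squared residual on $C\log p$ further observations, and reject $P_0$ if one of these values is at most $3/4$. Under $P_0$, every linear predictor has residual variance at least 1. Under $P_1$, with probability $1-o(1)$, one of them has residual variance at most $0.55$. Chi-squared tail bounds and a union bound finish the proof.

(ii) Let $u,\bar u$ be independent copies. By the formula of Bandeira et al. (2020) for the spiked Wishart model, the squared norm is the expectation of the Taylor polynomial of degree $\lfloor D/2\rfloor$ of $(1-x)^{-N/2}$ at $x=\langle u,\bar u\rangle^2/(s+1)^2$. The $i$th Taylor coefficient is at most $(N/2+i)^i/i!$.

Let $O$ be the size of the intersection of the two supports. Its factorial moments satisfy $\mathbb E[O(O-1)\cdots(O-j+1)]\le(s^2/p)^j$. Since $s^2\le p$, this gives $\mathbb E\,O^i\le i^is^2/p$ for $i\ge1$.

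Given $O$, the inner product is a sum of $O$ independent signs, so $\mathbb E[\langle u,\bar u\rangle^{2i}\mid O]\le2^ii!\,O^i$. For $1\le i\le D/2$, the $i$th term is therefore at most

$$\frac{s^2}{p}\Big(\frac{(N+2i)\,i}{s^2}\Big)^i\le\frac{s^2}{p}\,2^{-i}.$$

Summing over $i$ proves the claim. ∎
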